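\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\title{\bfseries Causality, Dimensional Reduction and\\ Noncommutative Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the causal structure of massive scalar field theory with spatial noncommutativity to all orders of perturbation theory, for any polynomial interaction. The field commutator vanishes outside the light wedge as an operator, and its support is the whole wedge. The second fact follows from an exact reduction of dimensions: an operator that commutes with the field in an open region, however small, commutes with it on every noncommutative plane through that region. Indeed, finitely many fields that depend only on the commuting coordinates, eight of them in four dimensions, generate the same local algebras as the full field. The perturbation series is constructed with counterterms local in the commuting coordinates, and the results do not depend on their choice.
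\end{abstract}

\section{Introduction}

Field theories on a space with $[x^\mu,x^\nu]=i\theta^{\mu\nu}$ describe open strings in a constant $B$-field at low energy \cite{SW}. Their interactions are nonlocal, so two basic questions have to be asked again: which operators commute, and where can an observable be localized?

Let the noncommutativity be spatial, and write $x=(\xi,y)$. Here $\xi=(t,z)\in\R^d$, $d\ge2$, are the commuting coordinates, while $y\in\R^{2r}$ and $[y^i,y^j]=i\theta^{ij}$ with $\theta$ invertible. \'Alvarez-Gaum\'e and V\'azquez-Mozo \cite{AG} proposed on grounds of symmetry that fields need commute only outside the light wedge $(\xi-\xi')^2\ge0$. This condition has since been used as an axiom \cite{CMNTV}. Chu, Furuta and Inami \cite{CFI} tested it in $\phi^3$ theory. They studied one matrix element of the commutator at order $g^2$, argued from its large momentum behaviour that the cone is replaced by the wedge, and sketched an extension to a class of higher diagrams. They also conjectured that the theory can be reformulated in terms of lower dimensional degrees of freedom.

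A matching wedge was found in the gravity dual of noncommutative gauge theory \cite{HRR}. For the composite operator $\no{\phi\star\phi}$ of a \emph{free} field, Greenberg \cite{Gr} showed that the usual microcausality fails, and Soloviev \cite{So} proved that the commutator fills the wedge. For \emph{classical} waves, Durhuus and Jonsson \cite{DJ} proved that the speed of propagation is infinite.

To our knowledge, neither the exact support of the interacting commutator nor the conjectured reduction has been established. Symmetry cannot decide these questions. For example, the free theory has all the symmetries of the interacting one, yet its commutator is confined to the cone.

In this paper we consider
\begin{equation}\label{model}
\mathcal L=\tfrac12(\partial\phi)^2-\tfrac12m^2\phi^2-gV_\star(\phi),\qquad
V_\star(\phi)=\sum_{j=1}^n\frac{v_j}{j}\,\phi^{\star j},
\end{equation}
with $m>0$, $n\ge3$ and $v_n\neq0$. Call $\Gamma\subset\R^{2r}$ a \emph{generating set} if the differences of its points generate a dense subgroup of $\R^{2r}$. By Kronecker's theorem, every ball contains a generating set of $2r+2$ points. We prove the following for the Heisenberg field, to all orders in $g$.
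\begin{itemize}
\item[(A)] $[\phi(x),\phi(x')]=0$ as an operator if $(\xi-\xi')^2<0$.
\item[(B)] Every pair $(x,x')$ with $(\xi-\xi')^2\ge0$ lies in the support of the commutator. This is already true of the series truncated after order $g$.
\item[(C)] Let $B\subset\R^d$ be open and let $\Gamma$ be a generating set. If an operator commutes with
\begin{equation}\label{sheets}
\phi(\xi,a)\quad\text{and}\quad\nabla_y^2\phi(\xi,a),\qquad \xi\in B,\ a\in\Gamma,
\end{equation}
then it commutes with $\phi(\xi,y)$ for all $\xi\in B$ and all $y\in\R^{2r}$.
\end{itemize}
Statement (C) is the main result. It is an algebraic form of the reduction conjectured in \cite{CFI}.

An all-order statement needs a renormalization scheme, because IR/UV mixing obstructs the conventional series \cite{MRS}. We allow counterterms that are local in $\xi$ and depend on the noncommutative momenta, and we show that the series then exists. Normal ordering, which removes the nonplanar tadpole, is the simplest subtraction of this kind; see \cite{GMRT} for another nonlocal counterterm. Statements (A) and (B) also hold in the conventional treatment, to whatever order it exists.

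In section 2 we define the interacting field and derive (A). In section 3 we prove (C), and deduce (B) and the absence of local observables. Section 4 contains a discussion. The time ordered products are constructed in the appendix.

\section{Microcausality condition to all orders}

\subsection{Free field}

We call $y$ and its momentum $k$ transverse. A function is said to lie \emph{over} $B\subset\R^d$ if it is supported in $B\times\R^{2r}$. We write $K=\partial_t^2-\nabla_z^2-\nabla_y^2+m^2$, and $\cS$ for the Schwartz space on $\R^{2r}$. The star product is fixed by $e^{iky}\star h(y)=e^{iky}h(y+\frac12\theta k)$.

The free field is
\begin{equation}
\phi_0(\xi,y)=\int\frac{d^{2r}k}{(2\pi)^{2r}}\,e^{iky}\varphi(\xi,k).
\end{equation}
The contraction of $\varphi(\xi,k)$ with $\varphi(\xi',k')$ is $(2\pi)^{2r}\delta(k+k')D_k(\xi-\xi')$, where
\begin{equation}\label{Dk}
D_k(\xi)=\int\frac{d^{d-1}\bq}{(2\pi)^{d-1}2\omega}\,e^{-i\omega t+i\bq\cdot z},\qquad
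\omega=\sqrt{\bq^2+k^2+m^2}.
\end{equation}
For spacelike $\xi$, the function $D_k$ is smooth and even.

Let $\cD$ be the space of Fock states with finitely many particles and continuous, rapidly decreasing wave functions. Between such states, $\no{\varphi(\xi_1,k_1)\cdots\varphi(\xi_l,k_l)}$ is smooth in the $\xi_i$, and continuous and rapidly decreasing in the $k_i$.

Our operators are finite sums of c-numbers and terms
\begin{equation}\label{wick}
A=\int d\xi\,dk\;w(\xi_1,\dots,\xi_l;k_1,\dots,k_l)\,\no{\varphi(\xi_1,k_1)\cdots\varphi(\xi_l,k_l)} .
\end{equation}
The kernel $w$ is a distribution in the $\xi_i$, supported in a compact set independent of $k$. Its Fourier transform in the $\xi_i$ is required to be continuous and to satisfy, for some $\nu$ and every $L$,
\begin{equation}\label{kernel}
|\hat w(q;k)|\le C_L\,(1+|q|+|k|)^{\nu}\,(1+|q_1^0+\dots+q_l^0|)^{-L}.
\end{equation}
Terms with the same symmetrized kernel on the mass shell are identified. We denote this space by $\cW$. The subspace $\cW(B)$ consists of the operators that can be written with all $\xi_i$ in $B$.

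Both spaces are algebras. To see this, contract two kernels along some lines, of total energy $\Omega$, and let $E_1,E_2$ be the total frequencies of the remaining legs. The integrand is bounded by a fixed power of the momenta times
\begin{equation}
C_L\,(1+|E_1+\Omega|)^{-L}(1+|E_2-\Omega|)^{-L}.
\end{equation}
Every contracted momentum, including its transverse part, is bounded by $\Omega$. Also $1+\Omega\le(1+|E_1|)(1+|E_1+\Omega|)$. Thus a fixed number of powers makes the integral converge absolutely, and the others give the decay in $E_1+E_2$ required by \eqref{kernel}. The same estimate shows that $A$ and $A^\dagger$ map $\cD$ into itself.

The interaction conserves transverse momentum, so we also meet \emph{extensive} terms, in which the kernel is multiplied by $\delta(k_1+\dots+k_l)$. Normal ordered products of extensive terms with an element of $\cW$ can still be multiplied by Wick's theorem. The estimate is unchanged, as the delta functions only restrict the contracted momenta to an affine subspace. The only singular contributions are vacuum bubbles, proportional to $\delta(0)$. A bubble remains a bubble under further multiplication, so these contributions form an ideal, and we drop them.

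\subsection{Interacting field}

The vertex and its derivative are
\begin{equation}
\cV(\xi)=\int d^{2r}y\,\no{V_\star(\phi_0)}(\xi,y),\qquad
N(\xi,y)=\sum_{j=1}^n v_j\,\no{\phi_0^{\star(j-1)}}(\xi,y).
\end{equation}
We switch on the coupling with a function $\eta\in C_c^\infty(\R^d)$. There is no cutoff in $y$ or in $k$. All statements about $\phi$ refer to the region where $\eta=1$, which can be as large as we wish. With a source $F\in C_c^\infty(\R^{d+2r})$, put
\begin{equation}
S(\eta,F)=T\exp\Big(-ig\int d^d\xi\,\eta\,\cV+i\phi_0(F)\Big).
\end{equation}

In the appendix we construct this formal series by the method of Epstein and Glaser \cite{EG}. Connected graphs that contain a source belong to $\cW$, and the other connected graphs are extensive terms. The series factorizes in the commuting coordinates. To state this, let $f_i=(\eta_i,F_i)$, and let $\supp f_i\subset\R^d$ be the union of $\supp\eta_i$ and the projection of $\supp F_i$. If $\supp f_1$ does not meet the causal past of $\supp f_3$, then
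\begin{equation}\label{fact}
S(f_1+f_2+f_3)=S(f_1+f_2)\,S(f_2)^{-1}S(f_2+f_3).
\end{equation}

The Heisenberg field is given by Bogoliubov's formula
\begin{equation}
\phi(F)=-i\frac{d}{ds}S_\eta(sF)\Big|_{s=0},\qquad S_\eta(F):=S(\eta,0)^{-1}S(\eta,F).
\end{equation}
Pieces not connected to the source cancel between the two factors, so $\phi(F)\in\cW[[g]]$. From now on an operator means an element of $\cW[[g]]$.

The kernel of $\phi(F)$ involves the Fourier transform of $F$ in $y$ only at the total transverse momentum of the legs. Since \eqref{kernel} requires no decay in $k$, the fields \eqref{sheets} are operators after smearing in $\xi$ alone. Matrix elements on $\cD$ are smooth in $y$, so commutation relations pass from smooth $F$ to these fields. The first order term of $\phi$ is $-G_{\rm ret}*(\eta N)$, with $KG_{\rm ret}=\delta$. Hence
\begin{equation}\label{eom}
\phi=\phi_0+O(g),\qquad K\phi=-gN+O(g^2).
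\end{equation}

We now draw two consequences from \eqref{fact}, following the argument for local theories in \cite{BF}. First, let $F$ and $F'$ lie over mutually spacelike sets. Then \eqref{fact} applies in both orders and gives
\begin{equation}
S_\eta(F)S_\eta(F')=S_\eta(F+F')=S_\eta(F')S_\eta(F).
\end{equation}
The term bilinear in $F$ and $F'$ is $[\phi(F),\phi(F')]=0$. This proves (A).

Second, let $B$ be open, and let $B_1$ be a double cone $|t-t_0|+|z-z_0|<R$ with closure in $B$. Choose $\eta'\in C_c^\infty(B)$ equal to $1$ near $\bar B_1$. The past and the future of $\bar B_1$ intersect only in $\bar B_1$. We can therefore write $\eta=\eta'+\eta_++\eta_-$, where $\supp\eta_+$ avoids the past of $\bar B_1$ and $\supp\eta_-$ avoids its future. For $F$ over $B_1$, two applications of \eqref{fact} give
\begin{equation}
S_\eta(F)=S_{\eta'+\eta_-}(F)=U^{-1}S_{\eta'}(F)\,U,\qquad
U=S(\eta',0)^{-1}S(\eta'+\eta_-,0).
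\end{equation}
In $\beta(A):=U^{-1}AU$ the pieces not connected to $A$ cancel, and likewise for the inverse map. So $\beta$ is an automorphism of $\cW[[g]]$. The field built with $\eta'$ has all its vertices in $B$. We obtain
\begin{equation}\label{local}
\phi(F)\in\beta\big(\cW(B)[[g]]\big)\quad\text{for all $F$ over $B_1$},\qquad \beta=\mathrm{id}+O(g).
\end{equation}
Only \eqref{eom} and \eqref{local} will be needed below.

\section{Reduction of dimensions in noncommutative geometry}

\subsection{Lowest order}

Let $B$ be open and let $\Gamma$ be a generating set. Suppose that $X\in\cW$ satisfies
\begin{equation}\label{hyp}
[X,\phi_0(\xi,a)]=[X,N(\xi,a)]=0,\qquad \xi\in B,\ a\in\Gamma,
\end{equation}
between states in $\cD$. We will show that $X$ commutes with all of $\cW(B)$.

Fix an open set $B_1$ with compact closure in $B$. Write $\phi_0(\xi;h)=\int d^{2r}y\,h(y)\phi_0(\xi,y)$, and define
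\begin{equation}
E=\{h\in\cS:\ [X,\phi_0(\xi;h)]=0\ \text{ for all }\xi\in B_1\}.
\end{equation}
This is a closed subspace of $\cS$. The aim is to prove that $E=\cS$.

Suppose that $P$ and $P^\dagger$ preserve $\cD$ and that $P$ commutes with $X$. By the Jacobi identity, $[\,\cdot\,,P]$ maps quadratic forms that commute with $X$ to forms that commute with $X$. At each point $\xi=(t,z)\in B_1$ we have two kinds of such $P$, both linear in the field.

The first kind comes from $h\in E$. Take a test function $\chi$ with $\chi(z)=1$ and $\{t\}\times\supp\chi\subset B_1$. Then
\begin{equation}\label{Ph}
P=\int dz'\,\chi(z')\,\dot\phi_0(t,z';h),\qquad [\phi_0(\xi,y),P]=ih(y).
\end{equation}

The second kind comes from $a\in\Gamma$. Let $\rho\in C_c^\infty(-1,1)$ be even with integral $1$. Now take $\chi=1$ for $|z'-z|\le2\epsilon$ and $\chi=0$ for $|z'-z|\ge3\epsilon$, and set
\begin{equation}
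P=\int ds\,dz'\,\rho(s)\chi(z')\,\dot\phi_0(t+\epsilon s,z',a).
\end{equation}
This commutes with $X$ for all $\epsilon$ below a bound that depends only on $B_1$ and $B$. The free commutator vanishes outside the light cone, so $\chi$ may be replaced by $1$ in computing
\begin{equation}\label{Pu}
[\phi_0(\xi,y),P]=iu_{\epsilon,a}(y),\qquad
u_{\epsilon,a}(y)=\int\frac{d^{2r}k}{(2\pi)^{2r}}\,
\hat\rho\big(\epsilon\sqrt{k^2+m^2}\big)\,e^{ik(y-a)}.
\end{equation}
The function $u_{\epsilon,a}$ is smooth, even about $a$, and supported in $|y-a|\le\epsilon$. As $\epsilon\to0$ it tends to $\delta_a(y)=\delta(y-a)$ as a distribution of compact support.

The form $N(\xi,a)$ contains the field only at the point $\xi$ of $\R^d$. Commuting it with $P$ therefore differentiates it in the direction $h$ or $u_{\epsilon,a}$. After $n-2$ commutators, in directions $h_1,\dots,h_{n-2}$, the terms of lower degree have become c-numbers or have disappeared. In the term of highest degree, we write evaluation at $a$ as integration against $\delta_a$ and use cyclicity of the integral. What remains is
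\begin{equation}\label{multi}
i^{\,n-2}\,v_n\,\phi_0\big(\xi;\{\delta_a,h_1,\dots,h_{n-2}\}\big)+\text{c-number},
\end{equation}
where the braces denote the sum of the star products of the $n-1$ entries in all orders. No loop integral has appeared, since each $P$ is linear. The expression \eqref{multi} commutes with $X$ for every $\xi\in B_1$. Hence
\begin{equation}\label{rule}
\{\delta_a,h_1,\dots,h_{n-2}\}\in E\quad
\text{if each $h_i$ is in $E$ or is one of the $u_{\epsilon,a}$}.
\end{equation}

Noncommutativity enters at this point. Let $L_ah=\delta_a\star h$ and $R_ah=h\star\delta_a$. Inserting the Fourier integral of $\delta_a$ in the definition of the star product gives
\begin{equation}\label{La}
(L_ah)(a+y)=\kappa\int d^{2r}w\;e^{2iy\cdot\theta^{-1}w}\,h(a+w),\qquad
\kappa=\frac1{\pi^{2r}\det\theta},
\end{equation}
and $R_a$ has the opposite sign in the exponent. These are Fourier transforms, so they act continuously on $\cS$. With the reflection $(\sigma_ah)(y)=h(2a-y)$, Fourier inversion gives
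\begin{equation}\label{parity}
L_a^2=\kappa,\qquad R_a=\sigma_aL_a=L_a\sigma_a .
\end{equation}
This is the familiar fact that $\delta_a$ is the Weyl symbol of a parity operator \cite{GR}.

By \eqref{La}, $L_bh$ is a smooth function of $b$ with values in $\cS$. Hence $u_{\epsilon,a}\star h=\int db\,u_{\epsilon,a}(b)L_bh$ tends to $L_ah$ in $\cS$, and similarly on the right. By the Banach--Steinhaus theorem, products of these operators converge too. In \eqref{rule}, put $h_1=\dots=h_{n-3}=u_{\epsilon,a}$, keep $h_{n-2}=h$ fixed, and let $\epsilon\to0$. The limit is $(n-2)!\,T_ah$, where
\begin{equation}
T_a=\sum_{j=0}^{n-2}L_a^{\,n-2-j}R_a^{\,j}=L_a^{\,n-2}\sum_{j=0}^{n-2}\sigma_a^{\,j}.
\end{equation}
Since $E$ is closed, we have $T_aE\subset E$, and $T_au_{\epsilon,a}\in E$ for all small $\epsilon$.

Let $n_+$ and $n_-$ count the even and the odd integers in $\{0,\dots,n-2\}$. Both are positive because $n\ge3$. From \eqref{parity},
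\begin{equation}\label{T2}
T_a^2=\kappa^{n-2}\big(n_+^2+n_-^2+2n_+n_-\,\sigma_a\big).
\end{equation}
This has two consequences. Since $\sigma_au_{\epsilon,a}=u_{\epsilon,a}$, the element $T_a^2u_{\epsilon,a}$ of $E$ is a nonzero multiple of $u_{\epsilon,a}$. Since the coefficient of $\sigma_a$ is nonzero, $E$ is invariant under $\sigma_a$. Thus
\begin{equation}
u_{\epsilon,a}\in E,\qquad \sigma_aE\subset E\qquad(a\in\Gamma).
\end{equation}

The product $\sigma_a\sigma_b$ is the translation by $2(a-b)$. These translations generate a dense group, so the closed subspace $E$ is invariant under all translations. It therefore contains the convolution $u_{\epsilon,a}*h$ for every $h\in\cS$. Letting $\epsilon\to0$ and translating back, we get $h\in E$. Hence $E=\cS$.

As $B_1$ was arbitrary, $X$ commutes with $\phi_0$ everywhere over $B$. A normal product of smeared free fields is a polynomial in them. So the matrix elements of $[X,\no{\varphi(\xi_1,k_1)\cdots\varphi(\xi_l,k_l)}]$ vanish when all $\xi_i$ are in $B$. Integrating against a kernel, we conclude that
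\begin{equation}\label{lowest}
\text{\eqref{hyp} implies}\quad[X,\cW(B)]=0 .
\end{equation}

\subsection{All orders}

We prove a slightly sharper form of (C) by induction on $\ell$. For every open $B$ and every operator $X=X_0+gX_1+\cdots$, the statement is
\begin{equation}\label{ind}
\begin{gathered}
\text{if the commutators of $X$ with the fields \eqref{sheets} are $O(g^{\ell+1})$,}\\
\text{then $[X,\phi(F)]=O(g^\ell)$ for all $F$ over $B$.}
\end{gathered}
\end{equation}
There is nothing to prove for $\ell=0$, so let $\ell\ge1$.

The field $K\phi(\xi,a)$ is a combination of the fields \eqref{sheets} and their $\xi$-derivatives. Its commutator with $X$ is therefore $O(g^2)$. By \eqref{eom}, $X_0$ satisfies \eqref{hyp}, and by \eqref{lowest} it commutes with $\cW(B)$.

Take a double cone $B_1$ with closure in $B$, and the automorphism $\beta$ of \eqref{local}. Then $\beta(X_0)$ commutes with the interacting field over $B_1$ exactly, to all orders. Since $\beta(X_0)=X_0+O(g)$, we can write
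\begin{equation}
X=\beta(X_0)+gX',\qquad X'\in\cW[[g]].
\end{equation}
Over $B_1$, the commutators of $X'$ with the fields \eqref{sheets} are $O(g^\ell)$. The induction hypothesis, applied to $X'$ and $B_1$, gives $[X',\phi(F)]=O(g^{\ell-1})$ for $F$ over $B_1$. Thus $[X,\phi(F)]=O(g^\ell)$ for these $F$. The double cones $B_1$ cover $B$, and a partition of unity completes the induction. Since $\ell$ is arbitrary, (C) follows.

For an open region $O$ of spacetime, define the local algebra $\cA(O)$ as the double commutant in $\cW[[g]]$ of the fields smeared in $O$. Every point of $O$ has a neighbourhood of the form $B_1\times Y$ in $O$, and $Y$ contains a generating set. Therefore, if $B$ is the projection of $O$ to $\R^d$,
\begin{equation}\label{net}
\cA(O)=\cA(B\times\R^{2r})
=\big\{\phi(\xi,a),\ \nabla_y^2\phi(\xi,a):\ \xi\in B,\ a\in\Gamma\big\}''.
\end{equation}
The local algebras do not depend on the noncommutative coordinates. They are generated by $4r+4$ fields on $\R^d$, which by (A) are mutually local in the ordinary sense.

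\subsection{Support of the commutator}

Let $(\xi-\xi')^2\ge0$, and suppose that the commutator is $O(g^2)$ for all test functions supported in neighbourhoods $B\times Y$ of $x$ and $O'$ of $x'$. Choose $\Gamma\subset Y$, and apply \eqref{ind} with $\ell=1$ to $X=\phi(F')$, where $F'$ is supported in $O'$. It follows that $\phi_0(F')$ commutes with $\phi_0$ everywhere over $B$. In particular, the free commutator vanishes near the pair $(\xi,y')$, $(\xi',y')$.

These two points are not spacelike separated. For $m>0$ the support of the free commutator is the whole closed light cone, since inside the cone it is a nonzero analytic function of the proper time. This is a contradiction, and (B) is proved.

One can also ask whether some polynomial in the field is better localized than the field itself. Let $B$ be a double cone, and let $X$ be a polynomial in fields $\phi(F)$ with $F$ over $B$. Suppose that $X$ commutes with the field in $B\times Y$ for a single nonempty open set $Y$, however remote.

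Choose concentric double cones $B_1,B_2$ with $\bar B_1\subset B_2$ and $\bar B_2\subset B$, such that all the $F$ lie over $B_1$. By \eqref{local}, $X=\beta(Z)$ with $Z\in\cW(B_2)[[g]]$. Assume that $Z_\ell$ is the first coefficient of $Z$ that is not a c-number. By (C), $X$ commutes with $\phi$ over $B$, so $Z_\ell$ commutes with $\phi_0$ over $B$. It also commutes with $\phi_0$ over the points spacelike to $\bar B_2$. Thus the solution $[Z_\ell,\phi_0(x)]$ of the free equation vanishes near the time slice through the centre of $B$, and hence everywhere. But a Wick polynomial that commutes with $\phi_0$ is a c-number. So no such $Z_\ell$ exists, and $X$ is a c-number.

We add three remarks.

\begin{itemize}
\item[1.] In the conventional treatment only planar divergences are subtracted. Nonplanar amplitudes can then be singular at exceptional momenta, and the series may cease to exist at some order \cite{MRS}. Up to that order (A) and (B) remain valid. For (A), use Pauli--Villars regulators, which replace $D_k$ by a combination of such functions with different masses. The regulated integrals converge and obey \eqref{fact}. So (A) holds at each value of the cutoff and passes to the limit whenever the limit exists. The proof of (B) uses only the orders $g^0$ and $g^1$, which contain no loops. We claim (C) to all orders only for the schemes defined in the appendix.

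\item[2.] The reduction needs both the interaction and the noncommutativity. If $g=0$ or $\theta=0$, a field at large transverse distance commutes with everything in a bounded region, and (C) is false. On the other hand, the reduction is not an effect of IR/UV mixing. It comes from the tree level vertex of highest degree, which is why the counterterms do not affect it.

\item[3.] If \eqref{hyp} holds for all $a$ in an open set, the operators \eqref{Ph} already supply approximate delta functions. The proof that $E=\cS$ then uses only the equal time commutation relations and \eqref{multi}. It would apply at any $g\ne0$ to an exact Heisenberg field that has these properties on a common invariant domain, with $N=-K\phi/g$. We have not constructed such a field, and our results are statements about formal power series.
\end{itemize}

In summary, for every interaction of the form \eqref{model} the light wedge is exactly the support of the commutator, and no nontrivial polynomial in the field is localized in the noncommutative directions.

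\section{Discussion}

We have shown that the light wedge of \cite{AG,CFI} is an operator property of the interacting field at every order, and that no smaller closed region can replace it. The effect appears at order $g$, one order earlier than in the matrix element studied in \cite{CFI}. Its origin is equation \eqref{T2}. Repeated commutators with the Moyal vertex reflect a test function through a point, and reflections through nearby points carry it across the whole plane.

The closest earlier results are those of \cite{So,DJ}. Soloviev showed, for each pair of points between the cone and the wedge, that a suitable two-particle matrix element of the commutator of $\no{\phi_0\star\phi_0}$ does not vanish there. Durhuus and Jonsson used star products of delta functions to show that supports spread under the classical evolution. Both results say that some influence reaches distant points. Equation \eqref{net} says that the entire field at those points is already in the algebra of the small region. The idea of enlarging a space of directions by repeated brackets with a polynomial nonlinearity is familiar in control theory \cite{AS}.

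Equation \eqref{net} resembles the timelike tube theorem of Borchers \cite{Bo}, which also enlarges a region without enlarging its algebra. That theorem holds for free fields and takes a bounded region to a bounded one. Here the enlargement is infinite and is caused by the interaction. Our result also differs from the wedge locality of Grosse and Lechner \cite{GL}, which relates fields with opposite values of $\theta$ in opposite Rindler wedges.

In noncommutative gauge theory there are no local gauge invariant operators, because transverse translations are gauge transformations \cite{GHI}. Section 3.3 shows that localization is lost in scalar theories as well, for a dynamical reason. It would be interesting to prove the analogue of \eqref{net} for open Wilson lines and compare it with the bulk causal structure of \cite{HRR}.

Finally, the reduction concerns the algebras and their causal relations. The fields \eqref{sheets} have a continuous mass spectrum in $d$ dimensions, and we have not found a $d$-dimensional Lagrangian for them. Nor does \eqref{net} imply that there are fewer states. Whether it is connected with holographic entropy bounds, as the discussion in \cite{CFI} suggests, remains open.

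\appendix

\section{Time ordered products}

We follow the induction of \cite{EG}, in the position space form of \cite{BF}, using only the commuting coordinates. The additional task is to control the transverse momenta.

A graph $G$ has $s$ labelled vertices at $\xi_1,\dots,\xi_s\in\R^d$, and no line joins a vertex to itself. Each vertex is a term of $\cV$ or a source. A source is treated as a vertex of valence two, one leg of which is occupied by $F$. For connected $G$ we remove the overall transverse delta function and denote the amplitude by $t_G(\xi_1,\dots,\xi_s;p)$, where $p$ stands for the transverse momenta of the legs. Amplitudes of disconnected graphs are products, and vacuum bubbles are omitted.

For a nonempty proper subset $I$ of the vertices, let $C_I$ be the open set on which no $\xi_i$ with $i\in I$ lies in the closed past cone of a $\xi_j$ with $j\notin I$. A \emph{scheme} is a choice of amplitudes, symmetric under relabelling, with the following properties.
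\begin{itemize}
\item[(T1)] $t_G$ is a translation invariant distribution, continuous in $p$. There is a $\nu$ such that $|t_G(f;p)|\le C(1+|p|)^\nu\|f\|_{C^\nu}$ for test functions $f$ supported in any given compact set.
\item[(T2)] On $C_I$, the amplitude equals
\begin{equation}\label{tI}
t_G^I:=\int dk\;t_{G_I}\,t_{G_{I^c}}\prod_e D_{k_e}(\xi_{i(e)}-\xi_{j(e)}).
\end{equation}
Here $G_I$ and $G_{I^c}$ are the subgraphs on $I$ and its complement, and $e$ runs over the lines from $i(e)\in I$ to $j(e)\notin I$. The integral, with the usual factors of $2\pi$, is over the $k_e$ not fixed by momentum conservation.
\item[(T3)] A single vertex has its Moyal phase as amplitude. If removing one line disconnects $G$, then $t_G$ is the product of the amplitudes of the two parts and the Feynman propagator of that line.
\end{itemize}
By (T3), tree graphs are those of the Lagrangian \eqref{model}. To construct a scheme, suppose that all graphs with fewer than $s$ vertices have been defined, and let $G$ be connected.

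We first show that $t_G^I$ exists everywhere and obeys (T1). Insert \eqref{Dk} in \eqref{tI}. We then have to integrate $u(f\psi)/\prod_e2\omega_e$ over the $k_e$ and $\bq_e$, where
\begin{equation}
u=t_{G_I}\otimes t_{G_{I^c}},\qquad
\psi=\exp\Big(-i\sum_eq_e\cdot(\xi_{i(e)}-\xi_{j(e)})\Big),\qquad q_e=(\omega_e,\bq_e).
\end{equation}
Put $\partial_I=\sum_{i\in I}\partial/\partial t_i$ and $\Omega=\sum_e\omega_e\ge m$. Translation invariance gives $\partial_Iu=0$, while $\partial_I\psi=-i\Omega\psi$. Therefore, for every $L$,
\begin{equation}
|u(f\psi)|=\Omega^{-L}\big|u\big(\psi\,\partial_I^Lf\big)\big|
\le C\,\Omega^{-L}(1+|p|+\Omega)^{\nu'}\|f\|_{C^{\nu'+L}},
\end{equation}
with $\nu'$ independent of $L$. All the integration variables are bounded by $\Omega$. For large $L$ the integral converges absolutely, which gives the bound in (T1). Continuity in $p$ follows by dominated convergence.

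Next, $t_G^I=t_G^J$ on $C_I\cap C_J$. By (T2) for smaller graphs, $t^I_G$ is there the Wick product of the four blocks $I\cap J$, $I\cap J^c$, $I^c\cap J$, $I^c\cap J^c$, in this order. For $t_G^J$ the two middle blocks are exchanged. Their points are mutually spacelike, where $D_k$ is even, so the two expressions agree.

If $G$ can be disconnected by removing one line, define $t_G$ by (T3). In relative coordinates this is a tensor product of distributions, so it exists. The Feynman propagator is a bounded function of $t$ with values in distributions in $z$, uniformly in $k$. It equals $D_k(\xi)$ outside the closed past cone and $D_k(-\xi)$ outside the closed future cone. Hence (T1) and (T2) are inherited from the two parts.

For the other graphs, use the coordinates $\xi_1$ and $\zeta=(\xi_2-\xi_1,\dots,\xi_s-\xi_1)$. The sets $C_I$ are cones in $\zeta$ and cover $\zeta\ne0$. Choose a subordinate partition of unity $\chi_I(\zeta)$, smooth for $\zeta\neq0$ and homogeneous of degree zero. Let $\nu$ bound the orders of the $t_G^I$, and let $\lambda(\zeta)$ be a test function equal to $1$ near $0$. Define
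\begin{equation}
t_G(f)=\sum_It_G^I(\chi_I\,Wf),\qquad
Wf=f-\lambda(\zeta)\sum_{|\alpha|\le\nu}\frac{\zeta^\alpha}{\alpha!}\,\partial_\zeta^\alpha f\big|_{\zeta=0}.
\end{equation}
Since $Wf$ vanishes to order $\nu+1$ at $\zeta=0$, the function $\chi_IWf$ is of class $C^\nu$, with norm at most $C\|f\|_{C^{2\nu+1}}$. Thus (T1) holds. If $f$ is supported in $C_J$, then $Wf=f$, and (T2) follows from the agreement on overlaps. Averaging over relabellings completes the induction.

Two choices at this step differ by derivatives of $\delta(\zeta)$ with coefficients depending on $p$. These are the counterterms. The freedom can be used to impose unitarity in the usual way \cite{EG}, but our proofs do not need it.

The kernel of a connected graph in $S$ is obtained by applying $t_G$ to the product of the switching functions, the sources and the plane waves $e^{iq\cdot\xi}$ of the legs. The polynomial bound in \eqref{kernel} comes from (T1). The decay in the total frequency comes from integrating by parts with $\sum_i\partial/\partial t_i$, which annihilates $t_G$.

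It remains to derive \eqref{fact}. Consider a term containing both $f_1$ and $f_3$, since the other terms agree trivially, and fix a configuration of its vertices. Let $I^c$ consist of the vertices in the closed past of some $f_3$-vertex. Then $I$ contains all the $f_1$-vertices, and the configuration lies in the open set $C_I$. On $C_I$ every time ordered product factorizes by (T2). Write $f_2'$ and $f_2''$ for the $f_2$-vertices in $I$ and in $I^c$. The right side of \eqref{fact} becomes
\begin{align}
&S(f_1+f_2')S(f_2'')\,\big[S(f_2')S(f_2'')\big]^{-1}S(f_2')S(f_2''+f_3)\nonumber\\
&\qquad\qquad=S(f_1+f_2')\,S(f_2''+f_3),
\end{align}
which is the left side. The identity thus holds near every configuration, and hence everywhere.

\end{document}
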